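# Dynamic NP-Completeness via Short Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Nanongkai and Saranurak [SODA 2020] introduced the classes $\mathsf P^{dy}$ and $\mathsf{NP}^{dy}$ for dynamic problems in the bit-probe model. They proved that dynamic DNF evaluation and dynamic Orthogonal Vector (OV) are $\mathsf{NP}^{dy}$-complete. Their proof passes through two auxiliary search problems, one about decision trees with ranked leaves and one about ordered clauses.

**Can a verifier be reduced to dynamic OV directly?** We show that it can. The statement "some proof earns at least this reward" has short certificates in the verifier's memory, and a function with short certificates is an instance of OV. This gives the completeness theorem in about a page, with no intermediate problem. One more paragraph removes the restriction to polynomially many updates, which the original proof needs.

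# Part I. Extended Abstract

## 1 Introduction

A *dynamic algorithm* receives an instance once and must then keep its answer current while small *updates* modify the instance. The usual goal is polylogarithmic time per update. In this paper algorithms are deterministic and time bounds are worst-case.

**Example: Dynamic OV.** We are given a fixed list of sparse Boolean vectors, and a vector $u$ whose entries are flipped one at a time. After each flip we must say whether some listed vector is orthogonal to $u$. This problem reduces to many dynamic graph problems [AW14], yet no super-polylogarithmic cell-probe lower bound is known for it. *What would follow if it had a fast algorithm?*

Bhattacharya, Nanongkai and Saranurak [BNS20] answered this question. They defined a class $\mathsf{NP}^{dy}$ of problems whose answers can be verified quickly from a short proof supplied with each update. They then showed that a fast algorithm for dynamic OV gives one for the entire class.

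**Our Main Contribution.** We give a short, self-contained proof of their theorem. It replaces their chain of reductions by one Boolean function, defined directly from the verifier.

**Paper Organization.** Sections 2–5 state the results and compare them with earlier work. Part II contains the definitions. The whole completeness proof is in Section 7, and Section 8 gives two consequences. The appendices treat the applications.

## 2 Our Contributions in Detail

Call an algorithm *efficient* if it handles polynomially many updates with polylogarithmic update time and polynomial space in the bit-probe (equivalently, cell-probe) model.

**Theorem 2.1** ([BNS20, Theorems 2.8 and 2.1(1)]). *Dynamic narrow DNF evaluation ($\mathrm{DNF}^{dy}$) and dynamic sparse orthogonal vector ($\mathrm{OV}^{dy}$) are $\mathsf{NP}^{dy}$-complete. That is, both lie in $\mathsf{NP}^{dy}$, and if either has an efficient algorithm then $\mathsf P^{dy}=\mathsf{NP}^{dy}$.*

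As in [BNS20], the conclusion extends to the dynamic polynomial hierarchy.

**Proposition 2.2.** *If $\mathsf P^{dy}=\mathsf{NP}^{dy}$, then $\mathsf{PH}^{dy}=\mathsf P^{dy}$.*

The bound on the number of updates is used in [BNS20] to control space. It can be dropped.

**Proposition 2.3.** *Suppose that $\mathrm{OV}^{dy}$ with $m$ vectors can be solved for $m$ updates with $\mathrm{polylog}(m)$ update time and $\mathrm{poly}(m)$ space. Then every problem in $\mathsf{NP}^{dy}$ has an algorithm with polylogarithmic update time and polynomial space that stays correct as long as its verifier does, even if that is forever.*

## 3 Related Work

The closest work is [BNS20], which contains the only earlier proof of Theorem 2.1 that we know. We keep three of its ideas:

- finding reward-maximizing proofs with a quasi-polynomial instance that mirrors the verifier's memory;
- extracting a proof by binary search;
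- saving space by hard-wiring an initial memory and storing only later writes.

Our other tools are also standard. The correspondence between short certificates and narrow DNFs is a basic fact of decision tree complexity (see [BW02] for background). Searching over a threshold is the usual way to optimize with an NP oracle [Kre88]. Proposition 2.3 uses global rebuilding [Ove83].

Earlier completeness results for dynamic problems concern general circuit evaluation [Rei87, MSVT94]. Other forms of cell-probe nondeterminism are studied in [HR03, WY14], and dynamic evaluation of constant-width formulas in [DLLM21]. Ko [Ko26] recently proved an $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for the related multiphase disjointness problem.

## 4 Future Directions

Both proofs create an instance of quasi-polynomial size, and recover polynomial space by simulating the memory of the assumed algorithm. We do not know whether a black-box reduction with polynomial blow-up exists.

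## 5 An Overview of the Proof

After each update we must find the proof that earns the largest reward. In [BNS20, Sections 10–11] this task is carried along the chain
$$\text{verifier}\to\text{First-DT}^{dy}\to\text{First-DNF}^{dy}\to\mathrm{DNF}^{dy}\to\mathrm{OV}^{dy}.$$
The verifier is split into one decision tree per proof, and the leaves are ranked. Paths become clauses, which are sorted by rank. Extra variables are then attached to the clauses so that the first satisfied one can be located.

We instead make a *threshold* part of the changing input and ask only whether some proof reaches it. A single run of the verifier witnesses a positive answer, and that run sees few bits. This is all we need to know about the verifier. Runs never have to be ranked, sorted or indexed, so both search problems disappear, along with the reductions between them.

# Part II. Complexity Classes (in the Bit-probe Model)

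## 6 The Model and the Classes

The definitions are those of [BNS20].

**Problems and algorithms.** A dynamic decision problem assigns YES or NO to each $n$-bit instance and specifies the allowed updates, each described by $\mathrm{polylog}(n)$ bits. An algorithm for size $n$ has a memory of bits with fixed input and output regions. Preprocessing sets the memory to an arbitrary function of the first instance.

Each update is written in the input region and processed by a decision tree of single-bit reads and writes, called *probes*. Thus the next action is an arbitrary function of the bits read so far during this update. The *update time* is the depth of the tree, and the *space* is the size of the memory. In particular, a table that depends on $n$ alone can be built into the tree at no cost in time or space.

Algorithms must be correct for polynomially many updates. The polynomial is arbitrary but fixed in advance, and the algorithm may depend on it. The class $\mathsf P^{dy}$ consists of the problems with efficient algorithms.

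**Definition 6.1** (Class $\mathsf{NP}^{dy}$). A *verifier* is an efficient algorithm that receives a *proof* $\pi\in\{0,1\}^p$ with each update. After preprocessing and after each update it outputs a bit $x$ and a *reward* $y\in\{0,1\}^r$. Here $p,r=\mathrm{polylog}(n)$, and we read bit strings as nonnegative integers. A proof is *reward-maximizing* if, given the history and the current update, no other proof yields a larger $y$.

A problem is in $\mathsf{NP}^{dy}$ if it has a verifier such that, at every step:

1. $x=0$ on a NO instance, whatever the proofs were;
2. $x=1$ on a YES instance, provided that all proofs so far were reward-maximizing.

A verifier may ignore its proofs, so $\mathsf P^{dy}\subseteq\mathsf{NP}^{dy}$. A problem is *$\mathsf{NP}^{dy}$-hard* if its membership in $\mathsf P^{dy}$ implies $\mathsf P^{dy}=\mathsf{NP}^{dy}$. It is *complete* if it also lies in $\mathsf{NP}^{dy}$.

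**Definition 6.2.** Fix any width bound $w$ with $\log_2 m\le w(m)\le\mathrm{polylog}(m)$. In both problems below, an update flips one bit of a Boolean vector $u$.

- $\mathrm{DNF}^{dy}$: given $m$ fixed clauses, each a conjunction of at most $w(m)$ literals, decide whether $u$ satisfies some clause.
- $\mathrm{OV}^{dy}$: given fixed Boolean vectors $v_1,\dots,v_m$, each with at most $w(m)$ ones, decide whether $u^Tv_j=0$ for some $j$.

# Part III. $\mathsf{NP}^{dy}$-Completeness

## 7 The Completeness Proof

### 7.1 Narrow Functions

Let $f:\{0,1\}^N\to\{0,1\}$. A string $z$ *agrees* with a set $C\subseteq[N]\times\{0,1\}$ if $z_i=b$ for all $(i,b)\in C$. The set $C$ is a *certificate* if $f(z)=1$ for every $z$ that agrees with it.

**Definition 7.1.** A function $f$, given for each $n$, is *narrow* if $N\le\mathrm{poly}(n)$ and every $z$ with $f(z)=1$ agrees with a certificate of size at most $k=\mathrm{polylog}(n)$.

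The following lemma is proved in Section 7.3.

**Lemma 7.2.** *Suppose that $\mathrm{OV}^{dy}\in\mathsf P^{dy}$. Let $f$ be narrow and let $K\le\mathrm{poly}(n)$. Then, starting from any $z$, we can maintain $f(z)$ under $K$ bit flips with $\mathrm{polylog}(n)$ time per flip and $\mathrm{poly}(n)$ space.*

### 7.2 Proof of Theorem 2.1

**Membership.** A verifier for $\mathrm{DNF}^{dy}$ stores the instance and computes the first answer during preprocessing. Each proof names a clause. The verifier outputs $x=y=1$ if that clause is satisfied, and $x=y=0$ otherwise.

The problem $\mathrm{OV}^{dy}$ is the special case with clauses $\bigwedge_{i:\,v_j[i]=1}\neg u_i$. So both problems lie in $\mathsf{NP}^{dy}$, and it suffices to prove that $\mathrm{OV}^{dy}$ is hard.

**The threshold function.** Assume that $\mathrm{OV}^{dy}\in\mathsf P^{dy}$, and let $\mathcal V$ be a verifier for a problem $\mathcal D\in\mathsf{NP}^{dy}$. Let $z$ be any content of the memory of $\mathcal V$, including the region that holds the update. Let $y(z,\pi)$ be the result of this experiment: *start from $z$, write the proof $\pi$, run $\mathcal V$, and read the reward.* For $s\in\{0,1\}^{p+r}$, define
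$$h(z)=\max_{\pi\in\{0,1\}^p}\bigl(2^p\,y(z,\pi)+\pi\bigr),\qquad f(z,s)=1\iff h(z)\ge s.$$
Since $\pi<2^p$, the last $p$ bits of $h(z)$ form a proof with the largest reward.

**Claim 7.3.** *The function $f$ is narrow.*

*Proof.* It has $\mathrm{poly}(n)$ input bits. Suppose that $h(z)\ge s$, and let $\pi$ attain the maximum. Fix all bits of $s$, and fix the $\mathrm{polylog}(n)$ bits of $z$ at the positions probed by the experiment on $(z,\pi)$. From any $z'$ with the same bits in these positions, the experiment with $\pi$ makes the same probes and sees the same values. Hence $y(z',\pi)=y(z,\pi)$, and so $h(z')\ge s$. ∎

Our algorithm for $\mathcal D$ stores the memory $z$ of $\mathcal V$ and a threshold $s$. Whenever one of their bits changes, it passes the flip to the algorithm of Lemma 7.2. The value $f(z,s)$ is therefore always available.

**Preprocessing step.** Obtain $z$ by running the preprocessing of $\mathcal V$. Set $s=0$, start the algorithm of Lemma 7.2 on $(z,s)$, and output the bit $x$ of $\mathcal V$.

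**Update step.**

1. Write the update into $z$.
2. Set $s=0$. For each bit of $s$, from the most significant down, set it to $1$, and reset it if $f(z,s)=0$. This binary search ends with $s=h(z)$.
3. Run $\mathcal V$ on $z$ with the last $p$ bits of $s$ as its proof, and output its bit $x$.

**Analysis.** Every proof given to $\mathcal V$ is reward-maximizing, so every output is correct by Definition 6.1. An update step flips $\mathrm{polylog}(n)$ bits of $(z,s)$, so $K=\mathrm{poly}(n)$ flips suffice in total. Lemma 7.2 now gives $\mathrm{polylog}(n)$ update time and $\mathrm{poly}(n)$ space. Thus $\mathcal D\in\mathsf P^{dy}$. ∎

### 7.3 Proof of Lemma 7.2

**The OV instance.** Use one coordinate for each pair $(i,b)$, and set $u_{i,b}=1$ exactly when $z_i\ne b$. Then $z$ agrees with a set $C$ if and only if $u$ is orthogonal to the indicator vector of $C$. List the indicator vectors of all certificates of size at most $k$. The answer to this instance is $f(z)$, and a flip of $z$ is two flips of $u$.

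The list has at most $(2N+1)^k$ vectors. Pad it to
$$m=(2N+1)^k+2(N+K)$$
vectors, using unit vectors on new coordinates where $u$ is always $1$. Since $k\le\log_2m$, the instance is legal. Since $\log m=\mathrm{polylog}(n)$, the assumed algorithm $\mathcal B$ handles $m$ updates of it with $\mathrm{polylog}(n)$ update time and with memory addresses of $O(\log m)=\mathrm{polylog}(n)$ bits.

**Bounding the space.** Let $M$ be the memory of $\mathcal B$ after preprocessing the instance for $z=0^N$. It depends on $n$ alone, so it is a free table. We simulate $\mathcal B$ starting from $M$. During our preprocessing we reach the given $z$ by at most $N$ flips, and afterwards we pass on each flip as it arrives.

In total $\mathcal B$ receives at most $2(N+K)\le m$ updates, so only $\mathrm{poly}(n)$ writes are made to its memory. Keep the written addresses in a binary trie, each with its latest value, and answer a read of any other address from $M$. Each probe of $\mathcal B$ visits or creates $O(\log m)$ trie nodes. The trie therefore has $\mathrm{poly}(n)$ nodes of $O(\log n)$ bits each, and a flip costs $\mathrm{polylog}(n)$ probes. ∎

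## 8 Two Consequences

### 8.1 The Dynamic Polynomial Hierarchy

Let $\Sigma^{dy}_1=\mathsf{NP}^{dy}$. The class $\Sigma^{dy}_{i+1}$ is defined like $\mathsf{NP}^{dy}$, except that the verifier has an *oracle*. This is a black-box algorithm for a problem in $\Sigma^{dy}_i$, run on an instance of size $\mathrm{poly}(n)$ and subject to the usual bound on updates. Its time and space are not charged. The class $\Pi^{dy}_i$ consists of the complements of problems in $\Sigma^{dy}_i$, and $\mathsf{PH}^{dy}$ is the union of all these classes.

*Proof of Proposition 2.2.* We use the standard induction, as in [BNS20]. If $\Sigma^{dy}_i=\mathsf P^{dy}$, we may take the oracle to be an efficient algorithm and charge for it. The result is an ordinary verifier, so $\Sigma^{dy}_{i+1}=\mathsf{NP}^{dy}=\mathsf P^{dy}$. Finally, $\mathsf P^{dy}$ is closed under complement. ∎

### 8.2 Unboundedly Many Updates

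*Proof of Proposition 2.3.* Section 7.3 uses $\mathcal B$ for at most $m$ updates, and Section 7.2 uses the bound on updates only to choose $K$. So it suffices to extend Lemma 7.2 to $K=\infty$.

Store $z$ explicitly and keep two copies of the structure for $K=3N$. A copy can be restarted at $0^N$ in $O(\log n)$ probes: clear the root of its trie and reset its node counter. Nodes are cleared when they are allocated.

Divide the flips into phases of length $N$. In each phase one copy holds $z$ and supplies the answers. For the first phase, this copy is loaded during preprocessing. The other copy is restarted, and after the $j$-th flip of the phase we make it hold $z_1\cdots z_j0^{N-j}$. This takes at most two flips each time. When the phase ends it holds $z$, and the copies exchange roles. No copy receives more than $3N$ flips between restarts. ∎

# Appendices

For completeness we check the examples named in [BNS20, Theorem 2.1]. The arguments are adapted from [AW14] and [BNS20], and nothing above depends on them.

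## A $\mathsf{NP}^{dy}$-Hard Problems

Given an OV instance, form a bipartite graph with coordinates on the left and vectors on the right, joining $i$ to $j$ when $v_j[i]=1$. View $u$ as a set of left nodes. The answer is NO exactly when every right node has a neighbor in $u$. Each problem below tests this condition with one update per flip, so it is hard by Theorem 2.1.

- **Chan's subset union** (do the selected sets cover the universe?). The universe is the right side. Select the neighborhoods of the nodes in $u$.
- **Subgraph connectivity** (do the active nodes induce a connected graph?). Add a node adjacent to all left nodes, and deactivate exactly the left nodes outside $u$.
- **$ST$-reachability** (does every node of $S$ reach every node of $T$, as in [AW14]?). Direct the edges from left to right and add a node $a$ with arcs to the nodes of $u$. Let $S=\{a\}$ and let $T$ be the right side.
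- **3-vs-4 diameter.** Add a path $a',a,b,c$. Join $a$ to the nodes of $u$, $b$ to all left nodes, and $c$ to all right nodes. A right node is at distance 3 from $a'$ if it has a neighbor in $u$, and at distance 4 otherwise. All other distances are at most 3.

## B Putting Problems into Classes

Unless stated otherwise, the reward is 1 if the proof passes its check and 0 if it does not.

- **Planar nearest neighbor** (is some stored point within a given distance of the query?). The proof names the point, so the problem is in $\mathsf{NP}^{dy}$.

- **Subset union and 3-vs-4 diameter.** Deciding whether a specified element is covered, or whether a specified pair is within distance 3, is in $\mathsf{NP}^{dy}$: the proof is a set or a path. With these oracles, an uncovered element or a distant pair proves a NO answer. So both problems are in $\Pi_2^{dy}$.

- **$k$-edge connectivity, for $k=\mathrm{polylog}(n)$.** Connectivity is in $\mathsf{NP}^{dy}$. The verifier keeps a forest, initially maximal, in dynamic trees, which support link, cut and same-tree tests in $O(\log n)$ worst-case word operations [ST83]. It drops deleted edges, and it adds the graph edge named by the proof if that edge joins two trees. It accepts when there is one tree. One added edge per update suffices to keep the forest maximal. With this oracle, a NO answer is proved by fewer than $k$ edges whose temporary deletion leaves the graph disconnected. So the problem is in $\Pi^{dy}_2$.

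- **$(1+\epsilon)$-approximate matching** (distinguish $\mathrm{opt}>(1+\epsilon)k$ from $\mathrm{opt}\le k$). The verifier keeps a matching $Q$, initially maximum, and drops deleted edges. It applies the proof if that is an augmenting path with fewer than $1/\epsilon$ matched edges, and it accepts when $|Q|>k$. Reward-maximizing proofs preserve $\mathrm{opt}-|Q|\le\epsilon|Q|$. If no such path exists, this holds because there are $\mathrm{opt}-|Q|$ disjoint augmenting paths. If one is applied, then over the whole step $|Q|$ has not fallen and $\mathrm{opt}-|Q|$ has not risen. Section 7.2 applies unchanged to this promise problem, since it only supplies reward-maximizing proofs.

**Remark.** The list in [BNS20] also mentions $(1+\epsilon)$-approximate mincut. The support given there is Thorup's *randomized* reduction [Tho01] to $k$-edge connectivity. That reduction applies equally here, and we claim no deterministic algorithm for this example.
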